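\documentclass[onecolumn]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[title]{appendix}

\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\dA}{\dd_{\cA}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ADM}{\mathrm{ADM}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Unreduced Hamilton equations and the global phase space of
teleparallel equivalents of general relativity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the gauge-covariant Hamiltonian formulation of the symmetric
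teleparallel equivalent of general relativity to the unreduced theory, in which
the connection and the multipliers of its curvature and torsion are varied. The
results hold in every dimension $n\ge3$ and for every holonomy. On a closed
oriented slice, we complete the Dirac classification without gauge fixing. In
four dimensions there are $388$ canonical variables, $144$ second-class
constraints, and $120$ independent first-class constraints. An $h$-principle
then determines all gauge orbits. Each consists of an ADM orbit, an affine
holonomy, a homotopy class of frames, and a twisted cohomology class of the
multipliers. The teleparallel equivalents share the local degrees of freedom of
general relativity, but their multiplier actions differ globally from it and
from each other. On a connected sum of $\ell\ge2$ copies of $S^1\times S^2$,
the minimum numbers of additional canonical pairs in the symmetric, metric, and
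general theories are $20(\ell-1)$, $6(\ell-1)$, and $16(\ell-1)+1$.
\end{abstract}

\tableofcontents

%======================================================================
\section{Introduction}

The Einstein equation can be derived from actions built on a flat affine
connection \cite{Trinity}. The connection has torsion in the metric
teleparallel equivalent (MTEGR), nonmetricity in the symmetric equivalent
(STEGR) \cite{NesterYo}, and both in the general equivalent (GTEGR)
\cite{GTEGR}. In the metric-affine variational principle, these geometries are
selected by Lagrange multipliers \cite{Palatini,HohmannVar}.

Chester and Pandey gave covariant Hamilton equations for MTEGR and STEGR, with
the field strengths as generalized velocities \cite{CP}. Their equivalence
theorem holds the flat connection fixed. Their Dirac analysis assumes trivial
holonomy and the coincident gauge. They leave open the constraint matrix of the
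unreduced theory, together with its reducibility and holonomy zero modes.

Several local parts of this problem are known. Blagojevi\'c, Nikoli\'c, and
Vasili\'c found the constraints and gauge generators of MTEGR with multipliers
\cite{BN,BV}. Landry uses a multiplier shift to separate that action into
Einstein--Hilbert and Lorentz BF terms, and excludes global modes from the
count \cite{Landry}. For STEGR, canonical formulations in the coincident gauge
appear in Refs.~\cite{DGHZ,Guzman}. Capozziello and Sauro obtain two local
degrees of freedom without that gauge \cite{CS}, and covariant primary
constraints are discussed in Refs.~\cite{BGGM,FGG}. On the global side, Hohmann
describes metric teleparallel geometries on nontrivial topologies
\cite{HohmannGeom}. K\"ok shows that determinant holonomy affects the field
equations of modified teleparallel models \cite{Kok}. To our knowledge, neither
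the full stabilized constraint system of unreduced STEGR nor its space of gauge
orbits has been determined.

We determine both on closed slices. Three ingredients are borrowed. They are
the multiplier shift \cite{Landry}, the description of BF theory by flat
connections and twisted cohomology \cite{Horowitz,Baez}, and Gromov's extension
of Smale--Hirsch immersion theory \cite{Hirsch,Gromov,EM}. The last is needed
because the STEGR connection sector is an affine BF theory whose soldering form
must remain nondegenerate. Such a condition can split gauge orbits, as it does
in three-dimensional gravity \cite{Matschull}. We prove that in STEGR it
neither splits nor removes any orbit.

\subsection{Summary of results}

The main result is a complete Hamiltonian description of unreduced STEGR on a
closed slice, for $n\ge3$ and arbitrary holonomy.
Theorem~\ref{thm:covariant} removes the fixed-connection hypothesis from the
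equivalence theorem of Ref.~\cite{CP}. It describes all solutions of the
covariant Hamilton equations, including the multipliers.
Theorem~\ref{thm:dirac} gives all constraints, their algebra, and the unreduced
rank formula.

Theorem~\ref{thm:orbits} classifies the gauge orbits of the nonlinear theory.
Their space is the product of the ADM orbit space with the explicit space
$\cX(\Sigma)$ in Eq.~\eqref{eq:X}. Theorem~\ref{thm:modes} counts the
additional canonical pairs at every point, including singular points.
Table~\ref{tab:three} compares STEGR with MTEGR and GTEGR. In the compact
Bianchi I sector, Example~\ref{ex:bianchi} exhibits twelve additional pairs and
shows that the coincident-gauge point is singular.

\subsection{Conventions}

Spacetime $M$ is oriented and has dimension $n\ge3$. All fields are smooth. We
set $k=a\sqrt{-g}$ with a constant $a\ne0$. Reference~\cite{CP} has $n=4$ and
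$a=-2/\kappa^2$. Write $\Gamma_\mu$ for the matrix $\Gamma^\rho{}_{\sigma\mu}$,
where $\mu$ is the derivative index, and $\theta_\mu=\partial_\mu$ for the
coordinate vectors. The field strengths are
\begin{equation}
Q_{\rho\mu\nu}=\nabla_\rho g_{\mu\nu},\qquad
T_{\mu\nu}=\Gamma_\mu\theta_\nu-\Gamma_\nu\theta_\mu,\qquad
R_{\mu\nu}=\partial_\mu\Gamma_\nu-\partial_\nu\Gamma_\mu+[\Gamma_\mu,\Gamma_\nu].
\end{equation}
This torsion has the opposite sign to that of Ref.~\cite{CP}. The traces are
$Q_\rho=Q_{\rho\lambda}{}^\lambda$ and
$\widetilde Q_\rho=Q_{\lambda\rho}{}^\lambda$, and likewise for the momentum
$\Pi$. Symmetrization has weight one, and a bar marks Levi-Civita objects. We
write $\Gamma=\bar\Gamma+X$ with $X=K-L$, where
\begin{equation}
K_{\rho\nu\mu}=\tfrac12(T_{\rho\mu\nu}+T_{\nu\rho\mu}+T_{\mu\rho\nu})
=-K_{\nu\rho\mu},\qquad
L_{\rho\mu\nu}=\tfrac12(Q_{\mu\rho\nu}+Q_{\nu\rho\mu}-Q_{\rho\mu\nu}).
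\label{eq:KL}
\end{equation}
The derivative $D_\mu$ uses $\Gamma$ on matrix and vector indices, but not on
form indices. A dot denotes contraction, with a factor $\tfrac12$ for a
suppressed antisymmetric pair. Thus $P\cdot T=\tfrac12P^{\mu\nu}\cdot T_{\mu\nu}$.
Antisymmetric contravariant densities are identified with differential forms of
complementary degree.

\subsection{The unreduced action}

The multipliers $P_\rho{}^{\mu\nu}$ and $\Lambda_\rho{}^{\sigma\mu\nu}$ are
weight-one densities, antisymmetric in $\mu\nu$. With all $n^3$ components of
$\Gamma$ independent, the STEGR action is
\begin{equation}
S=\int d^nx\,\bigl(k\,\mathbb Q+P\cdot T+\Lambda\cdot R\bigr),\qquad
\mathbb Q=\tfrac12Q_{\rho\mu\nu}\mathfrak P^{\rho\mu\nu},
\label{eq:action}
\end{equation}
where
\begin{equation}
\mathfrak P^{\rho\mu\nu}=-\tfrac12Q^{\rho\mu\nu}+Q^{(\mu\nu)\rho}
+\tfrac12(Q^\rho-\widetilde Q^\rho)g^{\mu\nu}-\tfrac12g^{\rho(\mu}Q^{\nu)}.
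\label{eq:superpotential}
\end{equation}
The momentum field strength is $\Pi=k\mathfrak P$. The inversion in
Ref.~\cite{CP} extends to dimension $n$ through
\begin{gather}
k^{-1}\Pi_\rho=\tfrac{n-2}{2}(Q_\rho-\widetilde Q_\rho),\qquad
k^{-1}\widetilde\Pi_\rho=\tfrac{3-n}{4}Q_\rho-\tfrac12\widetilde Q_\rho,
\nonumber\\
2k^{-1}\Pi_{(\mu\nu)\rho}=Q_{\rho\mu\nu}-\tfrac12g_{\mu\nu}Q_\rho
+g_{\rho(\mu}\bigl(\tfrac12Q-\widetilde Q\bigr)_{\nu)}.
\end{gather}
The trace system has determinant $-(n-1)(n-2)/8\neq0$, and the second line then
determines $Q$. The Hamiltonian density $h=\tfrac12\Pi\cdot Q$ is
\begin{equation}
h=\frac1k\left[\Pi^{\rho\mu\nu}\Pi_{\mu\nu\rho}
+\frac{\Pi^\mu\Pi_\mu}{(n-1)(n-2)}
-\frac{2\Pi^\mu\widetilde\Pi_\mu+\widetilde\Pi^\mu\widetilde\Pi_\mu}{n-1}\right].
\end{equation}
The unreduced field-strength Hamiltonian action is therefore
\begin{equation}
S_H[g,\Gamma,\Pi,P,\Lambda]
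=\int d^nx\,\bigl(\Pi\cdot Q+P\cdot T+\Lambda\cdot R-h(g,\Pi)\bigr).
\label{eq:SH}
\end{equation}
Eliminating $\Pi$ returns Eq.~\eqref{eq:action}.

Section~\ref{sec:covariant} solves the Hamilton equations of this action.
Section~\ref{sec:dirac} gives the constraints, and Sec.~\ref{sec:global} the
gauge orbits. Appendices~\ref{app:dirac} and~\ref{app:orbits} contain the two
longer proofs.

%======================================================================
\section{Gauge-covariant Hamilton equations with a varied connection}
\label{sec:covariant}

\subsection{The affine form of the multiplier sector}

Let $q$ be the symmetric bilinear form with
\begin{equation}
q(X,X)=kg^{\sigma\nu}\bigl(X^\mu{}_{\lambda\mu}X^\lambda{}_{\sigma\nu}
-X^\mu{}_{\lambda\nu}X^\lambda{}_{\sigma\mu}\bigr),
\end{equation}
and define
\begin{equation}
\beta_\rho{}^{\sigma\mu\nu}
=k(\delta^\mu_\rho g^{\sigma\nu}-\delta^\nu_\rho g^{\sigma\mu}),\qquad
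W^\mu=k(g^{\sigma\nu}X^\mu{}_{\sigma\nu}-g^{\sigma\mu}X^\nu{}_{\sigma\nu}).
\end{equation}
Contracting the curvature of $\bar\Gamma+X$ gives the standard identity
\begin{equation}
\beta\cdot R=k\bar R+\partial_\mu W^\mu+q(X,X).
\label{eq:scalar}
\end{equation}
Equation~\eqref{eq:KL} gives $k\mathbb Q=-q(L,L)$. Define $U$ by
$U\cdot T'=q(K-2L,K[T'])$ for every tensor $T'$ of torsion type, where $K[T']$
is its contortion. Then $q(X,X)=q(L,L)+U\cdot T$. Hence, off shell,
\begin{equation}
k\mathbb Q+P\cdot T+\Lambda\cdot R
=k\bar R+B\cdot R+C\cdot T+\partial_\mu W^\mu,\qquad
B=\Lambda-\beta,\quad C=P+U.
\label{eq:split}
\end{equation}
The shift of $\Lambda$ is the one used for MTEGR in Ref.~\cite{Landry}. The
shift of $P$ contains metric velocities. It is not a point transformation, and
App.~\ref{app:dirac} treats these velocities explicitly.

The pair $\cA=(\Gamma,\theta)$, with $\theta=\theta_\mu\dd x^\mu$, is a
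connection for the group $G=\mathrm{Aff}^+(n)$ of orientation-preserving affine
maps. Its curvature is $\cF=(R,T)$. Its adjoint bundle is
$\fg=\End TM\oplus TM$, with
\begin{equation}
[(\lambda,\xi),(\lambda',\xi')]=([\lambda,\lambda'],\lambda\xi'-\lambda'\xi),
\qquad
\dA(\lambda,\xi)=(D\lambda,\,D\xi-\lambda\theta).
\label{eq:dA}
\end{equation}
The pair $(B,C)$ is an $(n-2)$-form with values in $\fg^*$. It is $\dA$-closed
exactly when
\begin{equation}
D_\mu B_\rho{}^{\sigma\mu\nu}=C_\rho{}^{\nu\sigma},\qquad
D_\mu C_\rho{}^{\mu\nu}=0.
\label{eq:closed}
\end{equation}
If $R=T=0$, the first equation implies the second. Indeed, in local affine
coordinates,
$\partial_\nu C_\rho{}^{\nu\sigma}=\partial_\nu\partial_\mu B_\rho{}^{\sigma\mu\nu}=0$.

\subsection{STEGR field equations}

Compactly supported variations of Eq.~\eqref{eq:SH} give three kinematical
equations,
\begin{equation}
Q=\frac{\partial h}{\partial\Pi},\qquad T=0,\qquad R=0.
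\label{eq:kin}
\end{equation}
With $T=0$, the two dynamical equations are
\begin{equation}
\nabla_\rho\Pi^{\rho\mu\nu}=-\frac{\partial h}{\partial g_{\mu\nu}},\qquad
\nabla_\mu\Lambda_\rho{}^{\sigma\mu\nu}+2\Pi^{\nu\sigma}{}_\rho
=P_\rho{}^{\nu\sigma}.
\label{eq:dyn}
\end{equation}
The last equation is absent when the connection is fixed. Its solution involves
the covariant von Freud superpotential
\begin{equation}
\Phi_\rho{}^{\nu\sigma}=k\bigl[Q^{\sigma\nu}{}_\rho-Q^{\nu\sigma}{}_\rho
+(Q^\nu-\widetilde Q^\nu)\delta^\sigma_\rho
-(Q^\sigma-\widetilde Q^\sigma)\delta^\nu_\rho\bigr].
\end{equation}

\begin{theorem}[unreduced Hamiltonian equivalence]
\label{thm:covariant}
The stationary points of $S_H$ are in bijection with triples consisting of a
vacuum Einstein metric $g$, a flat torsionless connection $\Gamma$, and a
$\dA$-closed form $(B,C)$. The bijection is
\begin{equation}
\Pi=k\mathfrak P,\qquad \Lambda=\beta+B,\qquad P=\Phi+C.
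\label{eq:solution}
\end{equation}
No equation relates $g$ to $(\Gamma,B,C)$, whatever the topology of $M$ or the
holonomy of $\Gamma$.
\end{theorem}

\begin{proof}
Equation~\eqref{eq:kin} says that $\Pi=k\mathfrak P$ and that $\Gamma$ is flat
and torsionless. As in Ref.~\cite{CP}, the Legendre identity
$\partial_gh|_\Pi=-\partial_g(k\mathbb Q)|_Q$ turns the first of
Eqs.~\eqref{eq:dyn} into the metric Euler--Lagrange equation of $k\mathbb Q$.
By Eq.~\eqref{eq:split}, this is the Einstein equation.

For the second, use
$\nabla_\rho(kg^{\sigma\nu})=k(\tfrac12Q_\rho g^{\sigma\nu}-Q_\rho{}^{\sigma\nu})$
and Eq.~\eqref{eq:superpotential}. They give
\begin{align}
k^{-1}\nabla_\mu\beta_\rho{}^{\sigma\mu\nu}
&=\tfrac12Q_\rho g^{\sigma\nu}-Q_\rho{}^{\sigma\nu}
-\delta^\nu_\rho\bigl(\tfrac12Q^\sigma-\widetilde Q^\sigma\bigr),\nonumber\\
2k^{-1}\Pi^{\nu\sigma}{}_\rho
&=Q^{\sigma\nu}{}_\rho-Q^{\nu\sigma}{}_\rho+Q_\rho{}^{\sigma\nu}
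+(Q^\nu-\widetilde Q^\nu)\delta^\sigma_\rho
-\tfrac12Q_\rho g^{\sigma\nu}-\tfrac12\delta^\nu_\rho Q^\sigma .
\end{align}
The sum is $k^{-1}\Phi_\rho{}^{\nu\sigma}$. Thus $(\Lambda,P)=(\beta,\Phi)$ is
a global particular solution. The homogeneous equation is the first of
Eqs.~\eqref{eq:closed}, which is equivalent to closedness.
\end{proof}

Varying $\Gamma$ on both sides of Eq.~\eqref{eq:split} shows that $U=-\Phi$ at
$T=0$. The two uses of the symbol $C$ therefore agree.

%======================================================================
\section{From covariant Hamilton equations to the unreduced constraints}
\label{sec:dirac}

Let $M=\mathbb R\times\Sigma$, with $\Sigma$ closed, connected, oriented, and
spacelike. The metric variables are the lapse and shift $N^\alpha$ and the
spatial metric $\gamma_{ij}$. The ADM constraints are
$\mathcal H_\alpha(\gamma,\pi)$. We apply the Dirac algorithm \cite{HT} to
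Eq.~\eqref{eq:action}, assigning a momentum to every component of
$(g,\Gamma,P,\Lambda)$. The number of canonical variables per point is
\begin{equation}
N_{\rm can}=n(n+1)+2n^3+n^2(n^2-1).
\end{equation}

\subsection{Generators and their algebra}

Put $V=TM|_\Sigma=\mathbb R\theta_0\oplus T\Sigma$. The matrices $\Gamma_i$
define a connection $D$ on $V$. From now on $\theta$ denotes the inclusion
$T\Sigma\to V$, and $\cA=(D,\theta)$. After the canonical transformation in
App.~\ref{app:dirac}, the momentum of $\Gamma^\rho{}_{\sigma i}$ is
$E_\rho{}^{\sigma i}\approx B_\rho{}^{\sigma0i}$.

For sections $\xi,\eta$ of $V$, define $\lambda=\lambda(\xi,\eta)\in\End V$ by
\begin{equation}
\lambda\theta_i=D_i\xi,\qquad \lambda\theta_0=\eta.
\label{eq:lambda}
\end{equation}
By Eq.~\eqref{eq:dA}, the pairs $(\lambda,\xi)$ so obtained are exactly the
infinitesimal affine gauge transformations that preserve $\theta$. Set
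\begin{equation}
\cG[\xi,\eta]=\int_\Sigma E^i\cdot D_i\lambda,\qquad
\cF[\chi]=\frac12\int_\Sigma
\bigl(\chi_R^{ij}\cdot R_{ij}+\chi_T^{ij}\cdot T_{ij}\bigr).
\end{equation}
Two integrations by parts give
\begin{equation}
\cG[\xi,\eta]=-\int_\Sigma
\bigl(\eta^\rho D_iE_\rho{}^{0i}+\xi^\rho D_ip_\rho{}^i\bigr),\qquad
p_\rho{}^i=-D_jE_\rho{}^{ij}.
\label{eq:gauss}
\end{equation}
Here the components $\sigma=0,i$ of $D_jE_\rho{}^{\sigma j}$ are taken after
differentiation. With $\cE=(E,p)$, the formula for $p$ and the constraints
$\cG=0$ together say that $\dA\cE=0$.

The brackets, derived in App.~\ref{app:dirac}, are
\begin{align}
\{\cG[\xi_1,\eta_1],\cG[\xi_2,\eta_2]\}
&=\cG[\lambda_2\xi_1-\lambda_1\xi_2,\ \lambda_2\eta_1-\lambda_1\eta_2],
\label{eq:GG}\\
\{\cF[\chi],\cG[\xi,\eta]\}
&=\frac12\int_\Sigma\bigl(\chi_R^{ij}\cdot[R_{ij},\lambda]
+\chi_T^{ij}\cdot(R_{ij}\xi-\lambda T_{ij})\bigr).
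\label{eq:FG}
\end{align}
For a flat torsionless connection, $\mathcal L_\xi\Gamma=D(\nabla\xi)$. Thus
$\cG[\xi,\nabla_0\xi]$ moves the connection by a spacetime diffeomorphism at
fixed metric.

\subsection{The unreduced rank formula}

\begin{theorem}[unreduced Dirac classification]
\label{thm:dirac}
The Dirac algorithm for Eq.~\eqref{eq:action} ends with tertiary constraints.
The following statements hold on the whole constraint set.
\begin{enumerate}
\item There are $N_{\rm SC}=2n(n-1)(n+2)$ second-class constraints. The inverse
of their bracket matrix is a differential operator, so the matrix has no zero
modes for any holonomy.
\item The first-class constraints are the momenta of $N^\alpha$, of
$\Gamma^\rho{}_{00}$, and of the $ij$ components of both multipliers, the
secondary constraints $\mathcal H_\alpha$, $\cF[\chi]$, $\cG[0,\eta]$, and the
tertiary constraints $\cG[\xi,0]$. Their only nonzero Dirac brackets are the
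ADM deformation algebra and Eqs.~\eqref{eq:GG}--\eqref{eq:FG}.
\item Their only local reducibilities are the Bianchi identity $\dA\cF=0$ and
its higher stages. The number of locally independent first-class constraints is
$N_{\rm FC}=5n+\tfrac12n(n+1)^2(n-2)$.
\end{enumerate}
Consequently $\tfrac12(N_{\rm can}-N_{\rm SC}-2N_{\rm FC})=\tfrac12n(n-3)$.
\end{theorem}

The proof is in App.~\ref{app:dirac}. In four dimensions the count reads
\begin{equation}
N_{\rm dof}=\tfrac12(388-144-2\cdot120)=2.
\end{equation}
This count is local and does not detect finitely many global modes. These are
found next.

%======================================================================
\section{Global phase spaces for the teleparallel equivalents}
\label{sec:global}

\subsection{STEGR gauge orbits}

Two points of the constraint set are gauge equivalent if they are joined by
finitely many flows of first-class constraints. The smearing functions may
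depend smoothly on the flow parameter. Let $\mathcal P_{\rm STEGR}(\Sigma)$ be
the set of equivalence classes, and define $\mathcal P_\ADM(\Sigma)$ in the
same way for general relativity. Large diffeomorphisms are not divided out.

A homomorphism $\varrho:\pi_1(\Sigma)\to G$ defines flat adjoint and coadjoint
bundles $\fg_\varrho$ and $\fg^*_\varrho$. Its linear part defines a flat
oriented bundle $V_\varrho$ of rank $n$. Let $[\vartheta]$ denote a homotopy
class of orientation-preserving bundle isomorphisms $\vartheta:V\to V_\varrho$.
Define
\begin{equation}
\cX(\Sigma)=\bigl\{(\varrho,[\vartheta],b):
b\in H^{n-2}(\Sigma;\fg^*_\varrho)\bigr\}\big/\,G,
\label{eq:X}
\end{equation}
where $G$ conjugates $\varrho$ and transports the other two entries.

\begin{theorem}[global phase space of STEGR]
\label{thm:orbits}
For every $n\ge3$ and every closed connected oriented $\Sigma$, there is a
bijection
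\begin{equation}
\mathcal P_{\rm STEGR}(\Sigma)\cong\mathcal P_\ADM(\Sigma)\times\cX(\Sigma).
\end{equation}
Here $\varrho$ is the holonomy of $\cA$, $\vartheta$ is given by a parallel
frame on the universal cover, and $b=[\cE]$. For each vacuum Einstein metric on
$\mathbb R\times\Sigma$ with spacelike slices, every point of $\cX(\Sigma)$
occurs in a solution of Eqs.~\eqref{eq:kin}--\eqref{eq:dyn} with that metric.
\end{theorem}

The proof is in App.~\ref{app:orbits}. For $n=4$, the bundle $V$ is trivial,
and oriented rank-four bundles on $\Sigma$ are classified by $w_2$. A holonomy
therefore occurs exactly when $w_2(V_\varrho)=0$. Its classes $[\vartheta]$ are
then in bijection with the infinite set $[\Sigma,SO(4)]$. For trivial $\varrho$
and $b=0$, the connected group $G$ fixes each class. Thus $\cX(\Sigma)$ is
infinite for every closed oriented three-manifold.

\subsection{Holonomy zero modes}

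The space $\cX(\Sigma)$ need not be a manifold. To count canonical pairs at a
point $z=(\cA,\cE)$, let $\mathcal T_z$ be the solutions of the linearized
constraints $\cF=\cG=0$, modulo the Hamiltonian vectors of these constraints.
Write $\alpha\triangleright\cE$ for the wedge product combined with the
coadjoint action. It defines maps
\begin{equation}
\mathsf m_j:H^j(\Sigma;\fg_\varrho)\to H^{j+n-2}(\Sigma;\fg_\varrho^*),
\qquad [\alpha]\mapsto[\alpha\triangleright\cE].
\end{equation}

\begin{theorem}[number of global canonical pairs]
\label{thm:modes}
At every $z$, the canonical two-form makes $\mathcal T_z$ a symplectic vector
space of finite dimension $2N_{\rm glob}$, where
\begin{equation}
N_{\rm glob}=\dim H^1(\Sigma;\fg_\varrho)-\operatorname{rank}\mathsf m_0 .
\label{eq:Nglob}
\end{equation}
\end{theorem}

\begin{proof}
First allow the soldering form to vary. With $\alpha=\delta\cA$ and
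$\zeta=\delta\cE$, the linearized constraints and gauge directions are
\begin{equation}
\dA\alpha=0,\qquad \dA\zeta+\alpha\triangleright\cE=0,\qquad
(\alpha,\zeta)\sim(\alpha+\dA\eps,\ \zeta-\eps\triangleright\cE+\dA\chi).
\end{equation}
Since $\theta$ is injective, a parameter $\eps=(\lambda,0)$ removes any
soldering variation. The parameters that keep this variation zero are those in
Eq.~\eqref{eq:lambda}. Together with $\chi$, they give the Hamiltonian vectors
of the constraints (App.~\ref{app:orbits}, Step~1). The quotient is therefore
$\mathcal T_z$.

A closed $\alpha$ admits a partner $\zeta$ exactly when
$\mathsf m_1[\alpha]=0$. If $\alpha$ is exact, it can be set to zero. Then
$\zeta$ is closed, and is defined modulo exact forms and
$\eps\triangleright\cE$ with $\dA\eps=0$. This gives the exact sequence
\begin{equation}
0\to\operatorname{coker}\mathsf m_0\to\mathcal T_z\to\ker\mathsf m_1\to0.
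\end{equation}
Poincar\'e duality identifies $H^{n-2}(\fg^*_\varrho)$ with
$H^1(\fg_\varrho)^*$ and $H^{n-1}(\fg^*_\varrho)$ with $H^0(\fg_\varrho)^*$. Up
to sign, both $\mathsf m_0$ and $\mathsf m_1$ are represented by the bilinear
form $\int_\Sigma\cE^i\cdot[\alpha_i,\eps]$. They are thus transposes up to
sign, and both ends of the sequence have dimension $N_{\rm glob}$.

The two-form $\int_\Sigma(\zeta^i\cdot\alpha'_i-\zeta'^i\cdot\alpha_i)$
descends to $\mathcal T_z$, because the gauge directions are Hamiltonian
vectors of constraints. It vanishes on $\operatorname{coker}\mathsf m_0$ and
pairs that subspace perfectly with $\ker\mathsf m_1$. Hence it is
nondegenerate.
\end{proof}

\subsection{Comparison with MTEGR and GTEGR}

Take $n=4$. The MTEGR and GTEGR densities both have the form
$-q(X,X)+\Lambda\cdot R$. In GTEGR the fields are $g$ and an arbitrary
$\Gamma$. In MTEGR they are an oriented, time-oriented tetrad and a Lorentz
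connection, so $X=K$. Equation~\eqref{eq:scalar} gives
\begin{equation}
-q(X,X)+\Lambda\cdot R=k\bar R+(\Lambda-\beta)\cdot R+\partial_\mu W^\mu .
\end{equation}
The shift is now a point transformation. The second term is ordinary BF theory
for $G=GL^+(4)$ or $G=SO_0(1,3)$ \cite{Horowitz,Baez,Landry}.

Let $m=\dim G$. With the torsion terms deleted, App.~\ref{app:dirac} gives the
usual $20m$ canonical variables and $6m$ second-class constraints. The
first-class constraints are $4m$ momenta, $m$ Gauss laws, and $2m$ independent
flatness conditions. The metric adds $20$ variables and eight first-class
constraints.

In MTEGR, fix a frame of $T\Sigma$ and write the tetrad as a Lorentz matrix
times the Gram--Schmidt tetrad of $g$. The matrix drops out of the split
action. It adds twelve variables and six first-class momenta. We identify
configurations related by any simultaneous Lorentz transformation of the
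tetrad, connection, and multiplier. This removes the matrix together with its
homotopy class.

In both theories the Gauss law generates the whole identity component of the
gauge group. Step~4 of App.~\ref{app:orbits}, with the translations omitted,
gives the orbit space \eqref{eq:X}, where $\vartheta$ now preserves the
$G$-structure. The proof of Eq.~\eqref{eq:Nglob} is unchanged. The results are
collected in Table~\ref{tab:three}.

\begin{table}[t]
\centering
\begin{tabular}{@{}llccccc@{}}
\toprule
Theory & $G$ & $N_{\rm can}$ & $N_{\rm SC}$ & $N_{\rm FC}$ & $\cX(S^3)$
& $\min N_{\rm glob}$ on $\Sigma_\ell$\\
\midrule
STEGR & $\mathrm{Aff}^+(4)$ & 388 & 144 & 120 & $\mathbb Z^2$ & $20(\ell-1)$\\
MTEGR & $SO_0(1,3)$ & 152 & 36 & 56 & $\mathbb Z$ & $6(\ell-1)$\\
GTEGR & $GL^+(4)$ & 340 & 96 & 120 & $\mathbb Z^2$ & $16(\ell-1)+1$\\
\bottomrule
\end{tabular}
\caption{The unreduced equivalents in four dimensions. Each has two local
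degrees of freedom. The local MTEGR constraint structure is known
\cite{BN,BV,Landry}. The last two columns are derived in
Example~\ref{ex:handles}.}
\label{tab:three}
\end{table}

\begin{example}[the three-sphere and spheres with handles]
\label{ex:handles}
On $S^3$ the holonomy is trivial and $H^2=0$, so $\cX(S^3)\cong\pi_3(G)$. In
particular, the STEGR orbit space consists of copies of the ADM orbit space
labeled by two integers.

Let $\Sigma_\ell$ be the connected sum of $\ell\ge2$ copies of $S^1\times S^2$.
Its fundamental group is free of rank $\ell$. Since $G$ is connected, every
$\varrho$ deforms to the trivial representation, so its bundle is trivial and
it occurs. A one-cocycle is freely specified on the generators, which gives
$\dim H^1=(\ell-1)m+\dim H^0$ with $m=\dim G$. Hence
\begin{equation}
N_{\rm glob}=(\ell-1)m+\dim\ker\mathsf m_0 .
\end{equation}
The kernel contains the center of the Lie algebra, and equals it when $H^0$
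does. Two generators suffice to reach this case. For $\mathrm{Aff}^+(4)$, take
$\operatorname{diag}(2,3,4,5)$ and the translation by $(1,1,1,1)$. For
$GL^+(4)$, take the same diagonal matrix and a single unipotent Jordan block.
For $SO_0(1,3)$, take boosts along two orthogonal axes. The centers have
dimensions $0$, $1$, and $0$, which gives the minima in Table~\ref{tab:three}.
\end{example}

\begin{example}[compact Bianchi I]
\label{ex:bianchi}
Consider STEGR on $\Sigma=\mathbb R^3/\mathbb Z^3$. For a constant $4\times4$
matrix $c^A{}_\mu$ with positive determinant, define the projectors
$(\mathsf P_A)^\rho{}_\sigma=(c^{-1})^\rho{}_Ac^A{}_\sigma$, with no sum on
$A$. With constants $b_A^i$, set
\begin{equation}
\Gamma_\mu=\sum_Ac^A{}_\mu\mathsf P_A,\qquad
B^{0i}\cdot\lambda=\sum_Ab_A^i\tr(\mathsf P_A\lambda),\qquad B^{ij}=0,\qquad C=0 .
\end{equation}
The $\Gamma_\mu$ are constant and commute, and $\Gamma_\mu\theta_\nu$ is
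symmetric, so $R=T=0$. The projectors are parallel, so Eq.~\eqref{eq:closed}
holds. By Theorem~\ref{thm:covariant}, these fields can accompany any Kasner
metric. Since $\tr(\mathsf P_A\delta\mathsf P_{A'})=0$, the canonical one-form
is
\begin{equation}
\int_\Sigma E^i\cdot\delta\Gamma_i=\sum_Ab_A^i\,\delta c^A{}_i .
\end{equation}
The affine coordinates are $\exp(c^A{}_\mu x^\mu)$. The holonomy of the $i$th
cycle is diagonal, with gauge-invariant eigenvalues $\exp c^A{}_i$.

Suppose the four spatial covectors $c^A{}_i$ are nonzero and distinct. Then
$\fg_\varrho$ is a sum of four trivial and sixteen nontrivial flat line
bundles. The latter have no cohomology on the torus. The former span an abelian
subalgebra, so $\mathsf m_0=0$. Thus $N_{\rm glob}=12$, and the pairs
$(c^A{}_i,b_A^i)$ exhaust the global modes.

Scaling $c$ and $b_A^i$ to zero gives the coincident-gauge point $\Gamma=0$,
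$\cE=0$. This is the connection used in the Bianchi I example of
Ref.~\cite{CP}. There the forms of zero mean make up an extension of acyclic de
Rham complexes, so constant forms compute the cohomology. The maps
$\lambda\mapsto\lambda\theta_i$ and
$\delta\Gamma_i\mapsto\delta\Gamma_i\theta_j-\delta\Gamma_j\theta_i$ both have
rank $12$. Hence $N_{\rm glob}=60-12-12=36$.

Not all of these directions are tangent to exact data. Take constant
$\delta\Gamma_i$ whose only nonzero columns are
$\delta\Gamma_1\theta_0=\theta_0$ and $\delta\Gamma_2\theta_0=\theta_1$. This
solves the linearized constraints. At second order, $\int_\Sigma R_{12}=0$
requires $[\delta\Gamma_1,\delta\Gamma_2]=0$, but this commutator sends
$\theta_0$ to $-\theta_1$. The coincident-gauge point is therefore a singular
point of the unreduced constraint set.
\end{example}

%======================================================================
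\section{Conclusions}

The gauge-covariant Hamilton equations of STEGR still give the Einstein
equation when the connection and multipliers are varied. On a closed slice, the
unreduced constraint algebra closes and the second-class matrix is invertible
for every holonomy. The local degree count is that of general relativity in
every dimension $n\ge3$.

The full phase space is larger. It records the affine holonomy, a homotopy
class of frames, and a multiplier class conjugate to the holonomy. These data
form a complete set of additional gauge invariants, and they distinguish the
three teleparallel equivalents. They are conserved and do not affect the
metric. If the connection is held fixed, its holonomy becomes an external
parameter and the conjugate class is absent.

Theorem~\ref{thm:covariant} holds on any oriented spacetime, but the canonical
results assume a closed slice. Spatial boundaries require a choice of boundary
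phase space and introduce surface charges \cite{Koivisto}. They are not treated
here.

\begin{appendices}
\numberwithin{equation}{section}

%======================================================================
\section{Dirac analysis of the unreduced theory}
\label{app:dirac}

This appendix carries out the Dirac algorithm for Eq.~\eqref{eq:action}. No
gauge is fixed, and flatness is not solved in advance.

\begin{proof}[Proof of Theorem~\ref{thm:dirac}]
\emph{Step 1: canonical variables.}
On a closed slice, $\int_\Sigma k\bar R$ differs from the ADM Lagrangian
$L_\ADM$ by a time derivative \cite{ADM}. By Eq.~\eqref{eq:split}, the
Lagrangian is
\begin{equation}
L_\ADM+\int_\Sigma\bigl(B\cdot R+(P+U)\cdot T\bigr)+\frac{\dd F}{\dd t}
\end{equation}
for some functional $F$. Neither the original Lagrangian nor the first two
terms contain accelerations, so $F$ contains no velocities. Dropping
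$\dd F/\dd t$ shifts the momenta by the gradient of $F$, which is a canonical
transformation.

Split $U=U_0+U_1$, where $U_0$ has no velocities and $U_1$ is linear in
$\dot g$. The map from $(\Lambda,P)$ to $B=\Lambda-\beta$ and $P'=P+U_0$ is an
invertible change of configuration variables. The remaining term is
\begin{equation}
U_1\cdot T=-2q\bigl(L[\dd t\otimes\dot g],K\bigr)
=w^{ij}\dot\gamma_{ij}+w_\alpha\dot N^\alpha ,
\end{equation}
where $L[\,\cdot\,]$ is the map in Eq.~\eqref{eq:KL}, and $w^{ij}$ and
$w_\alpha$ are linear in $T$.

We claim that $w_\alpha$ contains only the spatial components $T_{ij}$. Put
$\tau=\dd t$. A change of $N^\alpha$ at fixed $\gamma$ has
$\dot g_{\mu\nu}=\tau_\mu v_\nu+v_\mu\tau_\nu$ for some $v$. It gives
$L^\rho{}_{\mu\nu}=v^\rho\tau_\mu\tau_\nu$. Antisymmetry of $K$ in its first
two indices then gives
\begin{align}
2k^{-1}q(L,K)
&=\bigl(\tau^2v^\lambda-(v\cdot\tau)\tau^\lambda\bigr)K^\mu{}_{\lambda\mu}
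-\tau^\mu\tau^\nu v^\lambda K_{\mu\lambda\nu}\nonumber\\
&=\tau^2\gamma^{ij}\gamma^{rs}K_{irj}v_s
=\tau^2\gamma^{ij}\gamma^{rs}g_{i\rho}T^\rho{}_{jr}v_s .
\end{align}
We used that $g^{\mu\nu}-\tau^\mu\tau^\nu/\tau^2$ has only the spatial
components $\gamma^{ij}$. This proves the claim.

\emph{Step 2: primary constraints.}
Since $R_{0i}=\dot\Gamma_i-D_i\Gamma_0$, the Lagrangian is now
\begin{equation}
L_\ADM+\int_\Sigma\Bigl(w^{ij}\dot\gamma_{ij}+w_\alpha\dot N^\alpha
+B^{0i}\cdot(\dot\Gamma_i-D_i\Gamma_0)+\tfrac12B^{ij}\cdot R_{ij}+P'\cdot T\Bigr).
\end{equation}
Let $\pi^{ij}$, $\pi_\alpha$, and $E^i$ be the momenta of $\gamma_{ij}$,
$N^\alpha$, and $\Gamma_i$. Write $\varpi[\,\cdot\,]$ for the other momenta.
Only $\dot\gamma$ can be solved for. The primary constraints are
\begin{equation}
\pi_\alpha-w_\alpha,\qquad E^i-B^{0i},\qquad
\varpi[\Gamma_0],\qquad\varpi[B],\qquad\varpi[P'].
\end{equation}
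The metric part of the Hamiltonian is $H_\ADM=\int N^\alpha\mathcal H_\alpha$
evaluated at $\pi^{ij}-w^{ij}$. It is polynomial in $w^{ij}$ and its
derivatives. After integration by parts it equals $H_\ADM(\pi)-\int Y\cdot T$,
with $Y$ a local function of $(g,\pi,\Gamma)$. If $u^\alpha$ multiplies
$\pi_\alpha-w_\alpha$, the total Hamiltonian is
\begin{equation}
H_T=H_\ADM(\pi)+\int_\Sigma\Bigl(E^i\cdot D_i\Gamma_0-p^i\cdot T_{0i}
-\tfrac12B^{ij}\cdot R_{ij}-\tfrac12\widehat C^{ij}\cdot T_{ij}
+u^\alpha\pi_\alpha\Bigr)+\cdots .
\end{equation}
The dots denote multiples of the other primary constraints. By Step~1, the term
$u^\alpha w_\alpha$ can be included in $\widehat C^{ij}$, together with
$P'^{ij}+Y^{ij}$. In particular, $p^i:=P'^{0i}+Y^{0i}$ does not contain
$u^\alpha$.

\emph{Step 3: second-class constraints.}
Preservation of $\varpi[P']$ and $\varpi[B^{ij}]$ gives $T_{\mu\nu}\approx0$
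and $R_{ij}\approx0$. Brackets that act on the coefficients of $T$ in $H_T$ then
vanish weakly. Since $T^\rho{}_{0i}=\Gamma^\rho{}_{i0}-\Gamma^\rho{}_{0i}$,
preservation of $\varpi[\Gamma_0]$ gives
\begin{equation}
D_iE_\rho{}^{\sigma i}+\delta^\sigma_ip_\rho{}^i\approx0.
\label{eq:secondary}
\end{equation}
Its spatial components reproduce the formula for $p$ in Eq.~\eqref{eq:gauss}.
Consider the two lists
\begin{equation}
\mathsf y=\bigl(\varpi[B^{0i}],\ \varpi[\Gamma^\rho{}_{i0}],\ \varpi[P'^{0i}]\bigr),
\qquad
\mathsf z=\bigl(B^{0i}-E^i,\ T^\rho{}_{0i},\ p_\rho{}^i+D_jE_\rho{}^{ij}\bigr).
\end{equation}
Each has $n^2(n-1)+2n(n-1)=n(n-1)(n+2)$ entries. The matrix
$J=\{\mathsf z,\mathsf y\}$ is block triangular with identity blocks on its
diagonal. Its inverse is therefore a differential operator. With
$Z=\{\mathsf z,\mathsf z\}$ and $\dagger$ the formal transpose, the full
bracket matrix has the inverse
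\begin{equation}
\begin{pmatrix}0&-J^\dagger\\ J&Z\end{pmatrix}^{-1}
=\begin{pmatrix}J^{-1}Z(J^\dagger)^{-1}&J^{-1}\\ -(J^\dagger)^{-1}&0\end{pmatrix}.
\end{equation}
These constraints are second class. They set three families of momenta to zero
and solve for the conjugate coordinates. The canonical one-form pulls back to
that of the remaining variables, so their Dirac bracket is canonical.

On this surface $\Gamma_0\theta_i=D_i\theta_0$, which means that
$\Gamma_0=\lambda(\theta_0,\Gamma_0\theta_0)$. Thus
\begin{equation}
H_T=H_\ADM+\cG[\theta_0,\Gamma_0\theta_0]-\cF[(B^{ij},\widehat C^{ij})]
+\int_\Sigma u^\alpha\pi_\alpha+\cdots .
\label{eq:HT}
\end{equation}

\emph{Step 4: the algebra and termination.}
The functional $\cG[\xi,\eta]$ generates $\delta\Gamma_i=D_i\lambda$. Hence
$\delta R_{ij}=[R_{ij},\lambda]$, and Eq.~\eqref{eq:lambda} gives
\begin{equation}
\delta T_{ij}=D_i(\lambda\theta_j)-D_j(\lambda\theta_i)-\lambda T_{ij}
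=R_{ij}\xi-\lambda T_{ij}.
\end{equation}
This proves Eq.~\eqref{eq:FG}. Since $\cG$ is linear in $E$,
\begin{equation}
\{\cG_1,\cG_2\}=\int_\Sigma E^i\cdot D_i\lambda_{12},\qquad
\lambda_{12}=[\lambda_2,\lambda_1]+\delta_2\lambda_1-\delta_1\lambda_2 .
\end{equation}
Here $(\delta_2\lambda_1)\theta_i=(D_i\lambda_2)\xi_1$ and
$(\delta_2\lambda_1)\theta_0=0$. It follows that
$\lambda_{12}\theta_i=D_i(\lambda_2\xi_1-\lambda_1\xi_2)$ and
$\lambda_{12}\theta_0=\lambda_2\eta_1-\lambda_1\eta_2$, which proves
Eq.~\eqref{eq:GG}. The $\cF$ commute because they contain no momenta.

Equation~\eqref{eq:FG} shows that $\cF\approx0$ is preserved, and hence so is
$w_\alpha\approx0$. Preservation of $\pi_\alpha-w_\alpha$ then gives
$\mathcal H_\alpha\approx0$. The $\sigma=0$ component of
Eq.~\eqref{eq:secondary} is $\cG[0,\eta]\approx0$. By Eqs.~\eqref{eq:GG}
and~\eqref{eq:HT},
\begin{equation}
\{\cG[0,\eta],H_T\}\approx-\cG[\eta,0].
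\end{equation}
This gives the $n$ tertiary constraints.

We may replace $\pi_\alpha-w_\alpha$ by $\pi_\alpha$ in the constraint list.
The $\mathcal H_\alpha$ depend only on $(\gamma,\pi)$ and obey the deformation
algebra \cite{Teitelboim}. The $\cF$ and $\cG$ depend only on $(\Gamma_i,E^i)$.
The remaining primary momenta commute with all of them. All these constraints
are thus first class, and $H_T$ is a combination of them. No further constraint
arises.

\emph{Step 5: reducibility.}
Linearize at a point of the constraint set and restrict to a ball. By the
Poincar\'e lemma, each $\dA$-closed two-form equals $\dA\alpha$ for some
one-form $\alpha$. Adding a suitable $\dA(\lambda,0)$ removes the soldering
component of $\alpha$. Hence $\delta\cF$ ranges over exactly the closed
two-forms. Likewise, every $\fg^*$-valued top form is $\dA\delta\cE$ for some
$\delta\cE$. At fixed $\Gamma_i$, the $2n$ components of $\delta\cG$ are
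therefore arbitrary. The only local relations are those of the twisted de Rham
complex.

With $m=n^2+n$, the number of independent flatness constraints is
$m\sum_{j\ge2}(-1)^j\binom{n-1}{j}=m(n-2)$. The ADM sector contributes $2n$
constraints. The chain starting at $\varpi[\Gamma^\rho{}_{00}]$ contributes
$3n$, and the spatial multiplier momenta contribute $m\binom{n-1}{2}$. The sum
is the stated $N_{\rm FC}$.
\end{proof}

%======================================================================
\section{Classification of the gauge orbits}
\label{app:orbits}

This appendix compares the STEGR orbits with those of affine BF theory. It uses
the following form of Gromov's convex integration theorem
\cite{Gromov}, \cite[Ch.~18]{EM}.

Let $\mathcal R\subset J^1V$ be open. A principal subspace consists of the jets
at a point $x$ with a given value and a given derivative along one hyperplane
of $T_x\Sigma$. The relation $\mathcal R$ is ample if, in each principal
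subspace that it meets, every path component of the intersection has the whole
subspace as its convex hull. Sections of $\mathcal R$ are called formal
solutions, and those of the form $j^1\xi$ are called genuine. \emph{If
$\mathcal R$ is open and ample, the inclusion of genuine solutions into formal
solutions is a weak homotopy equivalence.} We need only that it is a bijection
on path components.

\begin{proof}[Proof of Theorem~\ref{thm:orbits}]
The primary first-class constraints shift $N^\alpha$, $\Gamma^\rho{}_{00}$, and
the spatial multipliers freely. By Theorem~\ref{thm:dirac}, the other
constraints act separately on $(\gamma,\pi)$ and $(\Gamma_i,E^i)$. The first
factor gives $\mathcal P_\ADM$. It remains to treat the second.

Let $\cZ$ be the set of pairs $(\cA,\cE)$ with $\cF(\cA)=0$ and $\dA\cE=0$,
where now $\cA=(D,\varphi)$ and $\varphi:T\Sigma\to V$ is any bundle map. The
STEGR data form the subset $\cZ_\theta$ on which $\varphi=\theta$. Let
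$\mathfrak G$ be the group of pairs $\mathsf g=(u,\xi)$, with $u$ an
orientation-preserving automorphism of $V$ and $\xi$ a section of $V$. It acts
on $\cE$ by the coadjoint action, and on $\cA$ by
\begin{equation}
(D,\varphi)\cdot(u,\xi)=\bigl(u^{-1}Du,\ u^{-1}(\varphi+D\xi)\bigr).
\label{eq:gaugeaction}
\end{equation}
Let $\mathfrak G_0$ be its identity component.

\emph{Step 1: the constraint flows.}
Put $\eps=(\lambda(\xi,\eta),\xi)$. Varying $\Gamma_i$ in $\cG$, including the
dependence of $\lambda$ on $\Gamma_i$, gives
\begin{equation}
\delta\cG[\xi,\eta]
=\int_\Sigma\bigl(E^i\cdot[\delta\Gamma_i,\lambda]+p^i\cdot\delta\Gamma_i\xi\bigr)
=\int_\Sigma\cE^i\cdot[(\delta\Gamma_i,0),\eps].
\end{equation}
Thus $\cG$ moves $\Gamma_i$ and $E^i$ by the infinitesimal action of $\eps$.
The same holds for $p$, since $p$ is determined by the gauge-covariant equation
$\dA\cE=0$. Similarly, $\delta\cF=\dA(\delta\Gamma,0)$ shows that $\cF[\chi]$
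fixes $\cA$ and adds an arbitrary exact form to $\cE$.

Integrating $\mathsf g_s^{-1}\partial_s\mathsf g_s=\eps_s$ gives the finite
transformations. Two points $(\cA,\cE)$ and $(\cA',\cE')$ of $\cZ_\theta$ are
gauge equivalent exactly when there is a piecewise smooth path $\mathsf g_s$
such that
\begin{equation}
\mathsf g_0=1,\qquad \cA'=\cA\cdot\mathsf g_1,\qquad
[\cE']=[\cE\cdot\mathsf g_1],\qquad
\cA\cdot\mathsf g_s\ \text{has soldering form $\theta$ for all $s$}.
\label{eq:path}
\end{equation}
Indeed, the last condition holds exactly when $\eps_s$ has the form
\eqref{eq:lambda}. We show that the resulting classes are in bijection with the
classes of $\cZ$ under $\mathfrak G_0$ and exact shifts.

\emph{Step 2: an ample relation.}
For fixed $(D,\varphi)$, let $\mathcal R$ be the set of one-jets of $\xi$ for
which $\psi=\varphi+D\xi$ is injective. It is open. Its formal solutions are
the pairs $(\xi,\psi)$ with $\psi:T\Sigma\to V$ any injective bundle map.

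A principal subspace fixes $\psi$ on a hyperplane of $T_x\Sigma$. It is
parametrized by the value of $\psi$ on one transverse vector. If $\psi$ is not
injective on the hyperplane, the subspace does not meet $\mathcal R$. Otherwise
the allowed values form the complement of an $(n-2)$-dimensional subspace of
the $n$-dimensional space $V_x$. This complement is connected and has convex
hull $V_x$. Hence $\mathcal R$ is ample.

Choose a fiber metric on $V$ for which $\theta_0$ is a unit normal to
$T\Sigma$. For injective $\psi$, let $u(\psi)$ be the orientation-preserving
automorphism that satisfies $u(\psi)\theta=\psi$ and sends $\theta_0$ to a unit
normal of $\psi(T\Sigma)$. It depends smoothly on $\psi$, and $u(\theta)=1$.
The orientation-preserving $u$ with $u\theta=\psi$ form a convex set, because
$\det u$ is linear in the free column $u\theta_0$.

\emph{Step 3: each BF orbit contains exactly one STEGR orbit.}
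Let $z\in\cZ$. By Gromov's theorem, the formal solution $(0,\theta)$ is
homotopic to a genuine solution $(\xi,\psi)$, with $\psi=\varphi+D\xi$. Then
$u(\psi)$ is homotopic to $1$, so $\mathsf g=(u(\psi),\xi)$ lies in
$\mathfrak G_0$. Equation~\eqref{eq:gaugeaction} gives
$z\cdot\mathsf g\in\cZ_\theta$. Thus every orbit meets $\cZ_\theta$.

Now suppose that $z$ and $z\cdot(u_1,\xi_1)$ both lie in $\cZ_\theta$, and let
$(u_s,\xi_s)$ be a path from the identity to $(u_1,\xi_1)$. Then
$\theta+D\xi_1=u_1\theta$. The path $(\xi_s,u_s\theta)$ consists of formal
solutions for $(D,\theta)$, and its endpoints are genuine. Gromov's theorem
gives a path $\xi'_s$ from $0$ to $\xi_1$ along which $\psi_s=\theta+D\xi'_s$
is injective. It can be taken smooth because $\mathcal R$ is open. Follow
$(u(\psi_s),\xi'_s)$, and then the straight segment from $(u(\psi_1),\xi_1)$ to
$(u_1,\xi_1)$. This path keeps the soldering form equal to $\theta$, so it
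satisfies Eq.~\eqref{eq:path}.

\emph{Step 4: the BF orbits.}
On the universal cover $\widetilde\Sigma$, a flat $D$ has an oriented parallel
trivialization $\vartheta:V\to\mathbb R^n$. Vanishing torsion makes
$\vartheta\varphi$ closed, so $\vartheta\varphi=\dd f$ for a map
$f:\widetilde\Sigma\to\mathbb R^n$. The pair $(\vartheta,f)$ is unique up to a
constant element of $G$. It is therefore equivariant for a homomorphism
$\varrho:\pi_1(\Sigma)\to G$. Conversely, each equivariant pair defines a flat
$\cA$. The gauge group acts by
\begin{equation}
(\vartheta,f)\cdot(u,\xi)=(\vartheta u,\ f+\vartheta\xi).
\end{equation}
For fixed $\varrho$, this action is free and transitive on equivariant pairs.
An equivariant $f$ always exists, since it is a section of a bundle of affine
spaces. The $\mathfrak G_0$-orbits are thus the homotopy classes of
isomorphisms $\vartheta:V\to V_\varrho$. The pair $(\vartheta,f)$ also
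identifies $\cE$ with a closed form valued in $\fg^*_\varrho$, which the gauge
action leaves unchanged. Dividing by exact forms gives $b$. Dividing by the
constant element of $G$ gives Eq.~\eqref{eq:X}.

\emph{Step 5: realization in spacetime.}
Pull back $(\cA,\cE)\in\cZ_\theta$ to $\mathbb R\times\Sigma$ and apply the
translation $\xi=t\theta_0$. The connection stays flat and the form stays
closed. The soldering form becomes $e=\theta+tD\theta_0+\theta_0\,\dd t$. It is
the identity $TM\to V$ at $t=0$. By compactness, it is invertible for
$|t|<t_0$ with some $t_0>0$. Transport by $e$ gives a flat torsionless
connection and a solution of Eq.~\eqref{eq:closed} on this slab, with the
prescribed initial data. Pull them back by a diffeomorphism
$\mathbb R\to(-t_0,t_0)$ that is the identity near zero.
Theorem~\ref{thm:covariant} combines the result with the given Einstein metric.
\end{proof}

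\end{appendices}

\end{document}
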